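# Generic smooth functions over o-minimal structures, and an explicit transcendental function with a doubly exponential decision procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. J. Miller proved that the real field expanded by a generic family from a quasianalytic class is decidable exactly when the family is computably $C^\infty$. We replace the real field by an arbitrary o-minimal expansion of it, remove the quasianalyticity hypothesis, and weaken genericity. We also give an explicit example with a complexity bound. The real field with the restriction of $\sum_n x^n/2^{2^{n^2}}$ to $[1,2]$ is o-minimal, and its full first-order theory is decidable in doubly exponential time.

## 1. Introduction

### Previous results

The real field is decidable by Tarski's theorem, in doubly exponential time by Collins [C]. The decidability results for the real exponential field assume Schanuel's conjecture [MW, BG]. To my knowledge, there are two unconditional constructions of decidable o-minimal expansions of the real field by transcendental functions.

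* Miller [M1], using the effective resolution of singularities of [M2], treats families from a quasianalytic class that satisfy a genericity condition. Such a family has a decidable theory if and only if it is computably $C^\infty$. He also proves that generic families are dense among the computable ones.
* Jones and Servi [JS] treat a power function with a computable generic exponent.

Both obtain their examples by diagonalization, and I know of no complexity bound for either.

There are two related lines of work. Grigoriev [G] and Le Gal [LG] showed that expanding the real field by a generic restricted smooth function gives an o-minimal structure. Wilkie [W] and Koiran [Ko] determined the theory of the *complex* field with a Liouville function, that is, a power series with very rapidly decreasing rational coefficients.

### Definitions

Let $\mathcal R$ be an o-minimal expansion of the real ordered field. *Definable* means definable in $\mathcal R$ without parameters, unless stated otherwise.

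A *smooth family* is a family $f=(f_\sigma)$ with $f_\sigma\in C^\infty([0,1]^{d_\sigma})$ and $d_\sigma\ge0$. Other rational boxes reduce to cubes by an affine change of variables. The structure $(\mathcal R,f)$ is the expansion by the $f_\sigma$, extended by zero. We regard $f$ as one function on the disjoint union $X$ of the cubes. We write $\|f\|_m$ for the supremum of the absolute values of its derivatives of order at most $m$.

A *configuration* is a tuple $a=(a_1,\dots,a_n)$ of distinct points of $X$, with $n\ge0$. Let $\Omega(a)$ be the set of configurations whose $j$th point lies, for each $j$, in the same open face of the same cube as $a_j$. It is an open subset of an affine space. Put
$$j^rf(a)=\big(a,(\partial^\alpha f(a_j))_{j\le n,\,|\alpha|\le r}\big)\in J^r(a):=\Omega(a)\times\mathbb R^M ,$$
where $M=M(a)$ is the number of derivative entries.

A *jet set* is a nonempty definable subset $V$ of some $J^r(a)$. Its *excess* is $M-\dim V$. If $j^rf(a)\in V$, we call $(a,V)$ a *witness* for $f$.

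The *defect* of $f$ over $\mathcal R$ is the supremum of the excesses of its witnesses. The empty configuration shows that it is at least $0$. We call $f$ *generic over $\mathcal R$* if its defect is $0$. Over the real field, the defect equals
$$\sup_{a,r}\big(M-\operatorname{trdeg}_{\mathbb Q}\mathbb Q(j^rf(a))\big).$$

In effective statements, languages and arities are assumed computable. The family $f$ is *computably $C^\infty$* if one can enumerate the true inequalities $\|f_\sigma-h\|_m<\varepsilon$, where $h$ is a rational polynomial and $\varepsilon$ is rational. By compactness, this is equivalent to the definition in [M1]. The length of a formula $\varphi$ is denoted $|\varphi|$.

### New results

**Theorem A.** *Let $\mathcal R$ be any o-minimal expansion of the real field, and let $f$ be a smooth family of finite defect over $\mathcal R$.*

1. *$(\mathcal R,f)$ is o-minimal.*
2. *$\operatorname{Th}(\mathcal R,f)$ is decidable if and only if $\operatorname{Th}(\mathcal R)$ is decidable and $f$ is computably $C^\infty$.*
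3. *If $f$ is generic, then each sentence $\varphi$ has the same truth value in $(\mathcal R,g)$ for all smooth $g$ in a $C^m$-neighbourhood of $f$, where $m\le 2^{|\varphi|^{O(1)}}$.*

Miller's generic quasianalytic families have defect $0$ over the real field (Section 7). So his Theorem 1 is a special case of part 2. Finite defect is a strictly weaker condition. It survives adding a real polynomial to one of the functions, so it allows finitely many values and derivatives to be prescribed.

**Corollary B.** *Suppose that $\operatorname{Th}(\mathcal R)$ is decidable and that $f$ is any computably $C^\infty$ family. Given a computable family of positive rationals $\varepsilon(\sigma,\alpha)$, one can compute a family $u$ of entire functions, with $|\partial^\alpha u_\sigma|<\varepsilon(\sigma,\alpha)$ on the cubes, such that $f+u$ is generic over $\mathcal R$ and $(\mathcal R,f+u)$ is o-minimal and decidable.*

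*In particular, every decidable o-minimal expansion of the real field has a proper expansion that is decidable and o-minimal.*

Now let
$$\Lambda(x)=\sum_{n\ge0}\frac{x^n}{2^{2^{n^2}}},$$
and let $\Lambda_N$ be the partial sum of degree $N$. Write $\mathbb R_\Lambda$ and $\mathbb R_{\Lambda_N}$ for the real ordered field expanded by their restrictions to $[1,2]$.

**Theorem C.** *The function $\Lambda|_{[1,2]}$ is generic over the real field, so it is transcendental and $\mathbb R_\Lambda$ is o-minimal. There is an absolute constant $C$ with the following properties.*

1. *For every sentence $\varphi$ and every $N\ge2^{|\varphi|^C}$, we have $\mathbb R_\Lambda\models\varphi$ if and only if $\mathbb R_{\Lambda_N}\models\varphi$.*
2. *$\operatorname{Th}(\mathbb R_\Lambda)$ is decidable in time $2^{2^{|\varphi|^C}}$.*
3. *A subset of $\mathbb R$ defined in $\mathbb R_\Lambda$ by a formula $\psi$, with arbitrary real parameters, has at most $2^{2^{|\psi|^C}}$ components.*

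### Method and credits

We show that the truth value of a sentence can change only when the function acquires an additional relation of bounded complexity among its jets. This lets us replace $f$ by a polynomial. Resolution of singularities is not used.

The excess is the negative of a Hrushovski-style predimension, as in [Z, Ko], and finite defect is close to Le Gal's transcendence condition [LG]. Controlling colliding points by interpolation appears in [G], and with Kergin interpolation in [AL]. Section 6 uses the idea of Wilkie and Koiran of varying the last coefficients of a partial sum and applying effective quantifier elimination.

## 2. Preliminaries

Except in the proof of Corollary B, we need only finitely many functions at a time. So we assume that $X$ has finitely many cubes.

### Dimension

We use the fibre dimension formula and the following standard consequences of $C^1$ cell decomposition [vdD, Chapters 4 and 7]. "Manifold" means $C^1$ submanifold, and $\dim\emptyset=-\infty$.

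* **(F1)** If $V\neq\emptyset$ is definable, then $\dim(\overline V\setminus V)<\dim V$.
* **(F2)** Consider the points of $V$ at which $V$ has local dimension at most $k$ but is not locally a $k$-manifold. They form a set of dimension less than $k$.
* **(F3)** For a definable $C^1$ map on a $k$-manifold, the image of the set where the rank is less than $k$ has dimension less than $k$.

### Interpolation

The Kergin interpolant of $g$ at nodes $x_0,\dots,x_\mu\in[0,1]^d$ is
$$Kg(x)=\sum_{k=0}^{\mu}\int_{\Delta_k}D^kg(t_0x_0+\dots+t_kx_k)(x-x_0,\dots,x-x_{k-1})\,dt ,$$
where the standard simplex $\Delta_k$ has mass $1/k!$. The operator $K$ is a projection onto the polynomials of degree at most $\mu$. The polynomial $Kg$ has the same $r$-jet as $g$ at each node that occurs at least $r+1$ times [Ke, Mic].

The formula also shows the following.

* $Kg$ is jointly continuous in the nodes and in $g\in C^\mu$. For fixed smooth $g$, it is Lipschitz in the nodes.
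* If all nodes coincide, $Kg$ is the Taylor polynomial of $g$.
* The coefficients of $Kg$ are bounded by $\sum_k\frac{(2d)^k}{k!}\|g\|_\mu\le8^d\|g\|_\mu$.

Let $H$ be the space of polynomial families of some bounded degrees, large enough to realize all $r$-jets at every configuration in $\Omega(a)$. For a jet set $V\subseteq J^r(a)$ put
$$\widetilde V=\{(a',h)\in\Omega(a)\times H: j^rh(a')\in V\}.$$
The fibres of $\widetilde V\to V$ are affine spaces of dimension $\dim H-M$. Therefore
$$\dim\widetilde V=\dim H-\operatorname{excess}(V).\tag{1}$$

### Levels

Fix an integer $s\ge2$ bounding the dimensions of the cubes. Fix also a finite collection $\mathcal D_0$ of definable sets of arity at most $s$, including $\mathbb R^0$. Put
$$n_\ell=2^{s+\ell},\qquad r_\ell=2^{(s+\ell)^2},\qquad t_\ell=2^{(s+\ell)^3}.$$
Note that $n_\ell(r_\ell+1)\le r_{\ell+1}$.

Let $A$ be a large absolute constant. Consider the language of ordered rings with predicates for the members of $\mathcal D_\ell$. Let $\mathcal D_{\ell+1}$ consist of $\mathcal D_\ell$ and all sets defined by prenex formulas of this language with at most $A$ quantifier blocks and at most $t_\ell^A$ symbols and variables. Each $\mathcal D_\ell$ is finite, and formulas for its members can be listed effectively.

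A jet set, or a witness, has *level $\ell$* if $V\in\mathcal D_\ell$, $n\le n_\ell$ and $r\le r_\ell$. For a smooth family $p$, let
$$e_\ell(p)=\text{the largest excess of a witness of level $\ell$ for $p$}.$$
This is a nonnegative integer, nondecreasing in $\ell$.

The constant $A$ is chosen as follows. Every set said below to have level $\ell+1$ is built from sets of level $\ell$ by a bounded number of the following constructions, in spaces of dimension $t_\ell^{O(1)}$.

* Boolean operations, products, projections, closures, and evaluation of jets of polynomials.
* Conditions on fibre dimension or local dimension. A set has dimension at least $k$ exactly when some linear image of it in $\mathbb R^k$ contains a ball.
* The condition of being a $k$-manifold near a point. It says that, after an affine change of coordinates, the set is a $C^1$ graph in some box.
* Conditions on tangent vectors, written in $\varepsilon$–$\delta$ form.
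* Quantification over subsets of $\{1,\dots,n\}$, coded by $0$–$1$ vectors, with a case distinction on the resulting number of jet entries.

Each construction needs boundedly many quantifier blocks and $t_\ell^{O(1)}$ symbols. So one constant $A$ works throughout.

### Parameters

A real number is a smooth function on a $0$-dimensional cube. We write $(p,y)$ for the family $p$ with one such cube added, carrying the value $y$.

**Lemma 1.** *We have $e_\ell(p)\le e_\ell(p,y)\le e_{\ell+1}(p)+1$. If $y\in\{0,1\}$, then $e_{\ell+1}(p,y)\ge e_\ell(p)+1$.*

*Proof.* A witness for $p$ is a witness for $(p,y)$. Projecting away the entry $y$ lowers $M$ by one and does not raise the dimension. For the last claim, use $V\times\{y\}$. ∎

## 3. Witnesses under perturbation

We write $p_\nu\to p$ for convergence in a fixed norm $\|\cdot\|_m$. In a lemma stated for level $\ell$, we assume $m\ge r_{\ell+1}$. Assertions about terms of a sequence are meant for all large $\nu$.

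The first lemma says that a degenerating witness gains excess.

**Lemma 2.** *Let $p_\nu\to p$ and $e_\ell(p_\nu)\ge i$. Then at least one of the following holds.*

* (a) *$e_{\ell+1}(p)\ge i+1$.*
* (b) *There is a witness $(b,W)$ for $p$, of level $\ell$ and excess at least $i$, such that along a subsequence there are $b_\nu\to b$ in $\Omega(b)$ with $j^rp_\nu(b_\nu)\in W$.*

*In particular, $e_{\ell+1}(p)\ge i$.*

*Proof.* There are finitely many jet sets of level $\ell$, and $X$ is compact. After passing to a subsequence, we have witnesses $(b_\nu,W)$ for $p_\nu$, with a fixed $W\subseteq\Omega\times\mathbb R^M$ of excess at least $i$, and $b_\nu\to b\in\overline\Omega$. If $b\in\Omega$ and $j^rp(b)\in W$, then (b) holds. Assume otherwise.

Let $x=(x_1,\dots,x_k)$ list the distinct points among $b_1,\dots,b_n$, and write $b_j=x_{\kappa(j)}$. Put $\mu=n(r+1)-1$. Let $H$ be the space of tuples $(h_1,\dots,h_k)$, where $h_t$ is a polynomial of degree at most $\mu$ on the cube of $x_t$. Put
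$$W^*=\big\{(b',h)\in\Omega\times H:\big(b',(\partial^\alpha h_{\kappa(j)}(b'_j))_{j,\,|\alpha|\le r}\big)\in W\big\}.$$
As in (1), $\dim W^*\le\dim H-i$.

Let $h_{\nu,t}$ be a Kergin interpolant of $p_\nu$ at $\mu+1$ nodes chosen among the $b_{\nu,j}$ with $\kappa(j)=t$, each used at least $r+1$ times. Then $(b_\nu,h_\nu)\in W^*$. This sequence tends to $(b,h)$, where $h_t$ is the Taylor polynomial of $p$ at $x_t$. By our assumption, $(b,h)\notin W^*$. So $(b,h)$ lies in $\overline{W^*}\setminus W^*$, which has dimension at most $\dim H-i-1$.

Send a jet in $J^\mu(x)$, based at $x'$, to the tuple $(x'_{\kappa(j)})_j$ together with its $k$ Taylor polynomials. This map is injective, and $J^\mu(x)$ has $\dim H$ derivative entries. The preimage of $\overline{W^*}\setminus W^*$ contains $j^\mu p(x)$, has level $\ell+1$, and has excess at least $i+1$. So (a) holds. ∎

**Lemma 3.** *Let $e_{\ell+1}(p)\le i$, and let $(a,V)$ be a witness of level $\ell$ for $p$. If $V$ has local dimension at most $M-i$ at $z=j^rp(a)$, then $V$ is an $(M-i)$-manifold near $z$.*

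*Proof.* Otherwise (F2) gives a witness of level $\ell+1$ and excess greater than $i$. ∎

Call a witness $(a,V)$ for $p$ *rigid* if

* $V$ is a manifold near $z=j^rp(a)$, and
* the differential at $a$ of $j^rp:\Omega(a)\to J^r(a)$ maps no nonzero vector into $T_zV$.

Rigidity depends only on $V$ and $j^{r+1}p(a)$. If $V=\{G=0\}$ near $z$ for a $C^1$ submersion $G$, it says that $G\circ j^rp$ has injective differential at $a$.

**Lemma 4.** *If $e_{\ell+1}(p)\le i$, then every witness $(a,V)$ for $p$ of level $\ell$ and excess $i$ is rigid.*

*Proof.* For $S\subseteq\{1,\dots,n\}$, let $\pi_S$ be the projection to the jets at the points indexed by $S$, and let $M_S$ be their number of entries. Put
$$V_S=\{w:\dim(V\cap\pi_S^{-1}w)>M-M_S\}.$$
Since $\dim V=M-i$, we have $\dim V_S<M_S-i$. The set $V_S$ is empty or of level $\ell+1$, so it does not contain $\pi_Sj^rp(a)$. Thus $j^rp(a)$ lies in
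$$V^\circ=V\setminus\bigcup_S\pi_S^{-1}V_S .$$

Let $B\subseteq J^{r+1}(a)$ consist of the jets such that

* their truncation to order $r$ lies in $V^\circ$,
* $V$ is an $(M-i)$-manifold near that truncation, and
* the tangent condition in the definition of rigidity fails.

Suppose $(a,V)$ is not rigid. By Lemma 3, $(a,B)$ is a witness for $p$, and it has level $\ell+1$. We get a contradiction by showing that its excess is greater than $i$.

Let $H$ be the space of polynomial families of degree at most $2n(r+2)$, and put $D=\dim H-i$. Then $\widetilde B\subseteq\widetilde V$ and $\dim\widetilde V=D$. By (1), it suffices to show $\dim\widetilde B<D$.

Otherwise, by (F1), $\widetilde B$ contains a nonempty definable relatively open subset $O$ of $\widetilde V$. The map $(a',h)\mapsto j^rh(a')$ is a submersion, so $O$ is a $D$-manifold. Failure of the tangent condition gives, at each point of $O$, a nonzero tangent vector with zero $H$-component. Hence the projection $O\to H$ has rank less than $D$ everywhere.

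Shrink $O$ so that this rank is constant. Shrink it further so that $a'_j\ne a''_k$ whenever $j\neq k$ and the configurations $a',a''$ both occur in $O$. By the rank theorem,
$$\dim(O\times_HO)>D.$$

Now partition the triples $(a',a'',h)\in O\times_HO$ according to $S=\{j:a'_j=a''_j\}$. On the piece for $S$, the points of $a'$, together with the $a''_j$ for $j\notin S$, form a configuration. The $r$-jet of $h$ there lies in the fibre product of two copies of $V^\circ$ over $\pi_S$. That set has $M+(M-M_S)$ entries and dimension at most $(M-i)+(M-M_S)$. Its excess is therefore at least $i$. By (1), every piece has dimension at most $D$, a contradiction. ∎

A witness $(a,V)$ for $p$ *persists* along $p_\nu\to p$ if there are $a_\nu\to a$ in $\Omega(a)$ with $j^rp_\nu(a_\nu)\in V$.

For a rigid witness, any two such sequences $a_\nu$ agree eventually. Indeed, $G\circ j^rp_\nu\to G\circ j^rp$ in $C^1$ near $a$, so these maps are eventually injective on a fixed neighbourhood of $a$.

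Call $p_\nu\to p$ *$\ell$-faithful* if every rigid witness of level $\ell$ for $p$ persists. This property passes to subsequences and to smaller $\ell$. Constant sequences have it.

**Lemma 5.** *If $p_\nu\to p$ and $e_{\ell+2}(p)\le i\le e_\ell(p_\nu)$, then the sequence is $\ell$-faithful.*

*Proof.* Let $(a,V)$ be a rigid witness of level $\ell$. The hypotheses pass to subsequences, so it suffices to prove persistence along some subsequence.

Case (a) of Lemma 2 is excluded, so take $(b,W)$ and $b_\nu$ from case (b). By Lemma 3, $W$ is an $(M(b)-i)$-manifold near the jet of $p$. By adding unconstrained entries, assume that $V$ and $W$ have the same order $r$.

Let $u$ list the points of $a$ that are not in $b$. Put $z=j^rp(b,u)$ and
$$U=\{\zeta\in J^r(b,u):\pi_a\zeta\in V,\ \pi_b\zeta\in W\},$$
where $\pi_a,\pi_b$ are the natural projections. This set contains $z$ and has level $\ell+1$.

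Write $V=\{G=0\}$ locally, with $G$ a $C^1$ submersion. By rigidity, we can select a tuple $G'$ of $\dim\Omega(u)$ components of $G$ such that
$$u'\mapsto G'\big(\pi_a j^rp(b,u')\big)$$
has invertible differential at $u$. In particular, $G'\circ\pi_a$ is a submersion along the fibre of $\pi_b$ at $z$. So near $z$ the set
$$U'=\{\zeta:G'(\pi_a\zeta)=0,\ \pi_b\zeta\in W\}$$
is a manifold of dimension $M(b)-i+M(u)$, and it contains $U$ there. By Lemma 3 at level $\ell+1$, $U$ is a manifold of the same dimension near $z$. Hence $U=U'$ near $z$.

The maps $u'\mapsto G'(\pi_aj^rp_\nu(b_\nu,u'))$ converge in $C^1$ to a map with a nondegenerate zero at $u$. They therefore have zeros $u_\nu\to u$. Then $j^rp_\nu(b_\nu,u_\nu)$ lies in $U'$, and hence in $U$. Applying $\pi_a$ proves persistence. ∎

**Lemma 6.** *Suppose that $e_{\ell+3}(p)\le i$, that $p_\nu\to p$ is $(\ell+1)$-faithful, and that $e_\ell(p,y)\ge i+1$. Then there are reals $y_\nu\to y$ with $e_\ell(p_\nu,y_\nu)\ge i+1$. Any two such sequences agree eventually, and $(p_\nu,y_\nu)\to(p,y)$ is $\ell$-faithful.*

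*Proof.* Lemma 1 gives $e_{\ell+2}(p,y)\le i+1$. Take a witness of level $\ell$ and excess $i+1$ for $(p,y)$. It must involve the new point. So its jet set is some $V\subseteq J^r(a)\times\mathbb R$ of dimension $M-i$, where $a$ is a configuration in $X$ and $M=M(a)$.

Put $z=j^rp(a)$, and let $\pi$ be the projection to $J^r(a)$. Then $(a,\pi V)$ is a witness for $p$ of level $\ell+1$. Its excess is at least $i$, hence exactly $i$. By Lemmas 3 and 4, both witnesses are rigid, and $V$ and $\pi V$ are $(M-i)$-manifolds near $(z,y)$ and $z$ respectively.

Consider the points where $V$ is locally an $(M-i)$-manifold and $\pi|_V$ is not an immersion. By (F3), their image has dimension less than $M-i$. This image belongs to $\mathcal D_{\ell+1}$, so it omits $z$. Thus $\pi:V\to\pi V$ is a local diffeomorphism at $(z,y)$.

Faithfulness gives $a_\nu\to a$ with $j^rp_\nu(a_\nu)\in\pi V$. Lifting these jets to $V$ gives the required $y_\nu$.

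Let $y'_\nu\to y$ be any sequence with $e_\ell(p_\nu,y'_\nu)\ge i+1$. By Lemma 5, $(p_\nu,y'_\nu)\to(p,y)$ is $\ell$-faithful. So $(j^rp_\nu(a'_\nu),y'_\nu)\in V$ for some $a'_\nu\to a$. Rigidity of $(a,\pi V)$ gives $a'_\nu=a_\nu$. Local injectivity of $\pi|_V$ then gives $y'_\nu=y_\nu$. ∎

## 4. Stability of truth

We first put formulas in a normal form. Unnest all terms, and code real variables by the increasing bijection
$$(0,1)\to\mathbb R,\qquad y\mapsto\frac{2y-1}{y(1-y)}.$$
Introduce new variables in $[0,1]$ for the arguments of the added functions, and pass to prenex form. With a polynomial increase in length, any sentence becomes
$$\varphi=Q_1y_1\cdots Q_ky_k\ \Big[\big(y,f_{\sigma_1}(y_{I_1}),\dots,f_{\sigma_w}(y_{I_w})\big)\in Z\Big].\tag{2}$$
Here the variables range over $[0,1]$, each $y_{I_v}$ is a tuple of these variables, and $Z$ is definable. The translation is effective and does not depend on $f$.

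Besides $\exists$ and $\forall$, we allow $Q_j$ to be any property of subsets of $[0,1]$ that is invariant under increasing homeomorphisms. Let $\varphi_j$ be the formula obtained by deleting the first $j$ quantifiers.

Take $s\ge k+w$ and $Z\in\mathcal D_0$. Fix an integer $c\ge0$, and put
$$L_j=s+1+7(k-j)(c+k),\qquad L=L_0+2,\qquad m=r_{L+1}.$$

**Proposition 7.** *Let $0\le j\le k$. Let $p$ and the $p_\nu$ be families of the form $(g,y_1,\dots,y_j)$, with $g$ smooth on $X$ and $y_1,\dots,y_j\in[0,1]$. Suppose that $e_{L_j}(p)\le c+j$ and that $p_\nu\to p$ is $L_j$-faithful. Then $\varphi_j(p_\nu)\Leftrightarrow\varphi_j(p)$ for large $\nu$.*

*If $j<k$, then moreover $\{y:\varphi_{j+1}(p,y)\}$ is a finite union of points and intervals.*

*Proof.* We use downward induction on $j$.

**The case $j=k$.** Let $a$ consist of the $k$ parameter points and the distinct points of $X$ at which (2) evaluates $g$. For a jet in $J^0(a)$, write $y'$ for its entries at the parameter points. Let $V\subseteq J^0(a)$ be defined by two conditions:

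* for each $v$, the point corresponding to $y_{I_v}$ has coordinates $y'_{I_v}$;
* the bracket in (2), evaluated on the entries of the jet, has the same truth value as for $p$.

Then $(a,V)$ is a witness of level $1$. On $V$ the positions are linear functions of $y'$, so $\dim V\le s$.

Repeatedly delete the points near which the current set is a manifold of its full dimension. By (F2), the dimension drops each time. So after at most $s$ deletions we reach a set $V^*\subseteq V$ of level $s+1$ that contains $j^0p(a)$ and is a manifold near it.

The entries $y'$ are constant along the map $j^0p$, and they determine the positions on $V^*$ linearly. Hence $(a,V^*)$ is rigid. It therefore persists, and this gives the claim.

**The inductive step.** Let $j<k$ and $\psi=\varphi_{j+1}$. At the $c+k+1$ levels $L_{j+1}+7t$, $0\le t\le c+k$, the numbers $e_\ell(p)$ take at most $c+k$ values. So there are $\ell$ and $i\le c+j$ with
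$$L_{j+1}\le\ell,\qquad \ell+7\le L_j,\qquad e_\ell(p)=e_{\ell+7}(p)=i.$$

Lemma 4 and faithfulness give $e_\ell(p_\nu)\ge i$. Lemma 2 gives $e_{\ell+6}(p_\nu)\le i$. Let $q$ denote either $p$ or a $p_\nu$ with $\nu$ large. By Lemma 1, for every $y$,
$$i\le e_\ell(q,y)\le e_{\ell+5}(q,y)\le i+1 .$$
So the induction hypothesis applies to every $\ell$-faithful sequence tending to any $(q,y)$.

Call $y\in[0,1]$ *special for $q$* if $e_{\ell+2}(q,y)=i+1$. Lemma 5 and the induction hypothesis give two facts.

* (i) If $y$ is not special for $q$, then $\psi(q,\cdot)$ is constant near $y$.
* (ii) If $y$ is not special for $p$, then $\psi(p_\nu,y)\Leftrightarrow\psi(p,y)$ for large $\nu$.

Put
$$Y=\{y\in[0,1]:e_{\ell+3}(p,y)=i+1\}.$$
This set contains the points special for $p$. By Lemma 1 it contains $0$ and $1$.

*The set $Y$ is finite.* Otherwise there are $y_\nu\in Y$ with $y_\nu\to y$ and $y_\nu\ne y$. Lemma 2 gives $e_{\ell+4}(p,y)\ge i+1$. Apply the uniqueness in Lemma 6, at level $\ell+4$, to the constant sequence $p$. It gives $y_\nu=y$, a contradiction.

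Write $Y=\{0=\eta_0<\dots<\eta_u=1\}$. Lemma 6 at level $\ell+3$ gives eventually unique sequences $\eta_{v,\nu}\to\eta_v$ with $e_{\ell+3}(p_\nu,\eta_{v,\nu})\ge i+1$. By Lemma 1 and uniqueness, $\eta_{0,\nu}=0$ and $\eta_{u,\nu}=1$. The faithfulness in Lemma 6 and the induction hypothesis give

* (iii) $\psi(p_\nu,\eta_{v,\nu})\Leftrightarrow\psi(p,\eta_v)$ for every $v$ and large $\nu$.

*For large $\nu$, every point special for $p_\nu$ is one of the $\eta_{v,\nu}$.* Otherwise, a subsequence of other special points converges. Its limit lies in $Y$ by Lemma 2, and this contradicts uniqueness.

By (i), $\psi(p,\cdot)$ is constant on each interval $(\eta_v,\eta_{v+1})$, and $\psi(p_\nu,\cdot)$ is constant on each interval $(\eta_{v,\nu},\eta_{v+1,\nu})$. By (ii), applied at the midpoint of $(\eta_v,\eta_{v+1})$, the two values agree.

Together with (iii), this shows that an increasing homeomorphism of $[0,1]$ carries $\{y:\psi(p,y)\}$ onto $\{y:\psi(p_\nu,y)\}$. It also shows that these sets are finite unions of points and intervals. Both assertions follow. ∎

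Combining Lemma 5 with the case $j=0$ gives the following.

**Corollary 8.** *The truth value of $\varphi$ is locally constant, for $\|\cdot\|_m$, on the set $\{g:e_{L-2}(g)=e_L(g)=c\}$.*

**Proof of Theorem A(1).** Let $c$ be the defect of $f$. Up to our coding of $\mathbb R$ by $(0,1)$, a subset of $\mathbb R$ definable with parameters in $(\mathcal R,f)$ has the form $\{y:\varphi_{j+1}(p,y)\}$, where $p=(f,y_1,\dots,y_j)$. By Lemma 1, $e_\ell(p)\le c+j$ for all $\ell$. Apply Proposition 7 to the constant sequence. ∎

**Proof of Theorem A(3).** Take $c=0$. Since $e_{L+1}(f)=0$, Lemma 2 gives $e_L=0$ on a $C^m$-neighbourhood of $f$. Apply Corollary 8. We may take $s=|\varphi|^{O(1)}$, and then $L=O(s^2)$ and $m=2^{O(s^4)}$. ∎

## 5. The decision procedure

Let $V\subseteq\Omega\times\mathbb R^M$ be a jet set of order $r$ on $n$ points, of which $n_\sigma$ lie in the cube $\sigma$. Let $H$ be the space of polynomial families of degree less than $n_\sigma(r+1)$ on each cube $\sigma$. These are zero on cubes with $n_\sigma=0$.

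For $a\in\overline\Omega$, let $K_ag\in H$ be the Kergin interpolant on each cube, with every point of $a$ repeated $r+1$ times. Using the maximum norm on positions and coefficients, define
$$\delta_V(g)=8^{-s}\min\Big(1,\ \min_{a\in\overline\Omega}\operatorname{dist}\big((a,K_ag),\widetilde V\big)\Big).$$
This function is $1$-Lipschitz for $\|\cdot\|_{n(r+1)}$. For a rational polynomial family $h$ and a rational $\varepsilon$, the inequality $\delta_V(h)>\varepsilon$ is a sentence of $\mathcal R$ that can be written down effectively.

**Lemma 9.**

* (a) *If $\delta_V(g)>0$, then no jet of $g$ lies in $V$.*
* (b) *If $V$ has level $\ell$ and excess greater than $e_{\ell+1}(g)$, then $\delta_V(g)>0$.*
* (c) *If $V$ has positive excess, then for every smooth $g$ we have $\delta_V(g+h)>0$ for almost all $h\in H$.*

*Proof.* (a) If $j^rg(a)\in V$, then $(a,K_ag)\in\widetilde V$.

(b) Suppose $\delta_V(g)=0$. Then there are $(a_\nu,h_\nu)\in\widetilde V$ tending to some $(a,K_ag)$. Put $g_\nu=g+h_\nu-K_{a_\nu}g$. Then $g_\nu\to g$ and $j^rg_\nu(a_\nu)=j^rh_\nu(a_\nu)\in V$. This contradicts Lemma 2.

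(c) We have $K_a(g+h)=K_ag+h$. So the exceptional $h$ lie in the image of the closure of $\widetilde V$ under the Lipschitz map $(a,h')\mapsto h'-K_ag$. By (1), this closure is a finite union of manifolds of dimension less than $\dim H$. Its image therefore has measure zero. ∎

Given $\varphi$ and $c$, let $\delta$ be the minimum of $1$ and the finitely many $\delta_V$ for which $V$ has level $L$ and excess greater than $c$. Then $\delta$ is $1$-Lipschitz for $\|\cdot\|_m$, and
$$e_{L+1}(g)\le c\ \Longrightarrow\ \delta(g)>0\ \Longrightarrow\ e_L(g)\le c.\tag{3}$$

**Proof of Theorem A(2).** Necessity holds because $\|f_\sigma-h\|_m<\varepsilon$ is expressed by a sentence of $(\mathcal R,f)$.

For sufficiency, let $c$ be the defect of $f$. Fix a witness $(a,V_0)$ of excess $c$, of order $r$ on $n$ points. Fix also an integer $C_0$ such that $\|K_ag\|_m\le C_0\|g\|_m$ for all $g$ and all $m\ge n(r+1)$. The algorithm uses $c$, $C_0$ and a description of the jet set $V_0$. It does not use the point $a$.

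Given $\varphi$, restrict attention to the cubes occurring in $\varphi$ or in $a$. Put $V_0$ into $\mathcal D_0$, and take $s$ large enough that $V_0$ has level $0$. Using $\operatorname{Th}(\mathcal R)$, list the jet sets that enter the definition of $\delta$.

Let $\Gamma$ be the set of smooth families having a jet in $V_0$. By (3) and Corollary 8, the truth value of $\varphi$ is locally constant on $\Gamma\cap\{\delta>0\}$. This set contains $f$.

Search for an integer $N\ge n(r+1)$, a rational polynomial family $h_0$ of degree at most $N$, and a rational $\varepsilon>0$ such that:

1. $\|f-h_0\|_m<\varepsilon$;
2. $\delta(h_0)>(C_0+1)\varepsilon$;
3. $\varphi$ has one and the same truth value for all real polynomial families $h\in\Gamma$ of degree at most $N$ with $\|h-h_0\|_m<(C_0+1)\varepsilon$.

Output the truth value in condition 3.

Condition 1 is semidecidable, and conditions 2 and 3 are sentences of $\mathcal R$. The search terminates, because rational polynomials are dense in $C^m$, $\delta(f)>0$, and the truth value is constant near $f$ in $\Gamma$.

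To see that the output is correct, put $h=h_0+K_a(f-h_0)$. It has the same $r$-jet at $a$ as $f$, so it is one of the families in condition 3. The whole segment from $f$ to $h$ has this jet, so it lies in $\Gamma$. By conditions 1 and 2, $\delta>0$ on the segment. Hence $\varphi$ has the same truth value at $f$ and at $h$. ∎

**Proof of Corollary B.** Using $\operatorname{Th}(\mathcal R)$, enumerate all jet sets $V_1,V_2,\dots$ of positive excess. Each $\delta_{V_t}$ involves finitely many cubes and is $1$-Lipschitz for a known norm $\|\cdot\|_{m_t}$.

At stage $t$, find a rational $\gamma_t>0$ and a rational polynomial family $h_t$, zero on all but finitely many cubes, such that:

* $\delta_{V_t}(f+h_1+\dots+h_t)>\gamma_t$;
* $\|h_t\|_{m_v}<2^{-t}\gamma_v$ for all $v<t$;
* $|\partial^\alpha h_{t,\sigma}|<2^{-t-1}\varepsilon(\sigma,\alpha)$ for all $\sigma$ and $\alpha$;
* $\|h_t\|_t<2^{-t}$, and $|h_t|<2^{-t}$ on the closed complex polydiscs of radius $t$.

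Only finitely many of these conditions are nontrivial, and each is semidecidable. Lemma 9(c) and the continuity of $\delta_{V_t}$ show that they can be met.

The sum $u=\sum_th_t$ is entire and computably $C^\infty$, and it satisfies the required bounds. For every $t$ we have $\delta_{V_t}(f+u)\ge\gamma_t/2$. So $f+u$ is generic by Lemma 9(a), and Theorem A applies.

Finally, a generic function of positive arity is not definable in $\mathcal R$, even with parameters. If it were definable from $k$ parameters, then its jet of each order at the centre of the cube would lie in a definable set of dimension at most $k$. Its defect would then be infinite. ∎

## 6. Proof of Theorem C

Now $\mathcal R$ is the real field and $c=0$. Put
$$b_n=2^{n^2},\qquad f(t)=\Lambda(1+t),\qquad f_N(t)=\sum_{n\le N}2^{-b_n}(1+t)^n .$$

We use the following weak form of effective quantifier elimination; see [R, Theorem 1.2] or [BPR, Chapter 14].

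**(QE)** For each $\omega$ there is a constant $\gamma$ with the following property. Consider a prenex formula with at most $\omega$ quantifier blocks and at most $v\ge2$ variables in total. Suppose it involves at most $D\ge2$ integer polynomials, of degree at most $D$ and coefficient bit length at most $\tau$. Then it is equivalent to a quantifier-free formula involving at most $D^{v^\gamma}$ integer polynomials, of degree at most $D^{v^\gamma}$ and bit length at most $\tau D^{v^\gamma}$.

### Sizes

Put $\varphi$ in the form (2). Take $s=|\varphi|^{O(1)}$ large enough to bound also the size of a quantifier-free description of $Z$, and let $\mathcal D_0=\{\mathbb R^0,Z\}$.

Let $E_\ell\ge2$ bound the number, degrees and bit lengths of the polynomials in a quantifier-free description of each member of $\mathcal D_\ell$. By (QE), we can take $\log E_{\ell+1}\le t_\ell^{O(1)}\log E_\ell$. Since $L=O(s^2)$, there is an integer $T=2^{s^{O(1)}}$ with
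$$r_{L+2}\le T,\qquad E_{L+1}\le2^T .$$
In particular $m\le T$, and every jet set of level $L+1$ has $M=n(r+1)\le T$.

Let $N\ge T^{C_1}$, where $C_1$ is a large absolute constant, and put $R=2^{\lfloor N/2\rfloor}$. Then $2(4^TN)^{(5T)^\gamma}\le R$. So (QE) gives the following.

$(*)$ Consider an existential formula in at most $5T$ variables. Suppose it involves at most $4^TN$ polynomials, of degree at most $4^TN$ and bit length at most $2b$. Then it has a quantifier-free equivalent whose polynomials have degree at most $R$ and bit length at most $Rb$.

### Step 1: $e_{L+1}(f_N)=0$

Suppose $(a,V)$ is a witness for $f_N$ of level $L+1$ with $\dim V<M$. For $u\in\mathbb R^M$ put
$$g_u=f_{N-M}+\sum_{j=1}^Mu_j(1+t)^{N-M+j}.$$
The function $1+t$ does not vanish on $[0,1]$. So, by Hermite interpolation, for each $a'\in\Omega(a)$ the map from $u$ to the $M$ entries of $j^rg_u(a')$ is an affine bijection. Hence the set
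$$E=\{u:\exists a'\ j^rg_u(a')\in V\}$$
has dimension less than $M$. It contains the point $u^*$ with $u_j^*=2^{-b_{N-M+j}}$.

Describe $E$ by the formula for $V$, with variables for the entries, together with the equations giving these entries. After multiplication by $2^{b_{N-M}}$, the equations have integer coefficients of bit length
$$b_{N-M}+O(N+T\log N)\le2b_{N-M}.$$
So $(*)$ applies with $b=b_{N-M}$. Since $E$ has empty interior, some nonzero polynomial $Q$ in its quantifier-free description vanishes at $u^*$. This polynomial has degree at most $R$ and bit length at most $Rb_{N-M}$.

Substitute $u_1^*,u_2^*,\dots$ into $Q$ in turn. Let $j$ be the first index at which the result is the zero polynomial, and put $n'=N-M+j$. Regard $Q(u_1^*,\dots,u_{j-1}^*,u_j,\dots,u_M)$ as a polynomial in $u_{j+1},\dots,u_M$. One of its coefficients is a nonzero polynomial in $u_j$ with the root $2^{-b_{n'}}$.

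Multiply that polynomial by $2^{Rb_{n'-1}}$. Its coefficients become integers of absolute value at most
$$(R+1)^M\,2^{Rb_{N-M}}\,2^{Rb_{n'-1}}\le2^{3Rb_{n'-1}}.$$
By the rational root theorem, $2^{b_{n'}}$ divides the leading coefficient. Therefore
$$2^{2n'-1}=b_{n'}/b_{n'-1}\le3R.$$
But $n'>N/2$, so $2^{2n'-1}\ge2^N>3R$. This is a contradiction.

### Step 2: $\delta(f_N)\ge2^{-2Rb_N}$

Let $V$ have level $L$ and positive excess. By Step 1 and Lemma 9(b), the number
$$d=\min_{a\in\overline\Omega}\operatorname{dist}\big((a,K_af_N),\widetilde V\big)$$
is positive. The interval $(d,\infty)$ is the set of $\varepsilon$ satisfying
$$\exists a\in\overline\Omega\ \ \exists(a',h)\in\widetilde V:\quad |(a,K_af_N)-(a',h)|<\varepsilon .$$

In one variable, the Kergin formula is Newton's interpolation formula. The $k$th divided difference of $t^j$ is the complete homogeneous symmetric polynomial of degree $j-k$ in the nodes, which has $\binom jk$ terms. So the coefficients of $2^{b_N}K_af_N$ are integer polynomials in $a$, of degree at most $N$ and bit length $b_N+O(N)$.

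Thus $(*)$ applies with $b=b_N$. The endpoint $d$ is then a positive root of a nonzero integer polynomial of bit length at most $Rb_N$. Cauchy's bound gives $d\ge2^{-Rb_N}$. Hence
$$\delta_V(f_N)\ge8^{-s}2^{-Rb_N}\ge2^{-2Rb_N}.$$

### Step 3: conclusion

Since $m\le N$,
$$\|f-f_N\|_m\le\sum_{n>N}n^m2^{n-b_n}\le2^{-b_{N+1}/2}=2^{-4^Nb_N}<\delta(f_N).$$
So $\delta>0$ on the segment from $f_N$ to $f$, and $e_L=0$ there by (3). By Corollary 8, $\varphi$ has the same truth value at both ends. This proves part 1.

We have also shown that $e_L(f)=0$, and $s$ can be taken arbitrarily large. Any given jet set has level $1$ once $s$ is large enough. Hence $f$ is generic. It is not semialgebraic, by the last paragraph of Section 5, and $\mathbb R_\Lambda$ is o-minimal by Theorem A.

For part 2, substitute $f_N$ into (2), with $N=T^{C_1}=2^{|\varphi|^{O(1)}}$. The result is a sentence about the real field in at most $s$ variables, with degrees at most $sN$ and bit lengths $2^{O(N^2)}$. Cylindrical algebraic decomposition ([C]; [BPR, Chapter 11]) decides it in time
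$$(sN)^{2^{O(s)}}\,2^{O(N^2)}=2^{2^{|\varphi|^{O(1)}}}.$$

For part 3, consider the assertion "for some values of the parameters, the set defined by $\psi$ has more than $\kappa$ components". It has the form (2), with one generalized quantifier, and $s$ does not depend on $\kappa$. The argument above applies to it. So the maximal number of components is the same for $\Lambda$ as for $\Lambda_N$, where $N=2^{|\psi|^{O(1)}}$. For $\Lambda_N$, cylindrical algebraic decomposition bounds this number by $(sN)^{2^{O(s)}}$. ∎

## 7. Comparison with Miller's condition

Miller's condition concerns square systems of rational polynomial equations in variables $x$ and in $M$ derivative values $\partial^\alpha f_\sigma$, evaluated at disjoint groups of these variables. The variables range over an open box in a face of the domain. Suppose $x$ is a nonsingular solution at which the $M$ triples (function, derivative, point) are distinct. The condition requires that $x$ and the $M$ values together have transcendence degree $M$.

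**Proposition 10.** *A family that lies in a quasianalytic IF-system and is generic in the sense of [M1] has defect $0$ over the real field.*

*Proof.* Fix a configuration $a$, and put $D=\dim\Omega(a)$. Let $\mathcal A$ be the ring of functions on $\Omega(a)$ of the form $Q\circ j^rf$, where $r$ is arbitrary and $Q$ is a rational polynomial. It is closed under differentiation.

Choose $P_1,\dots,P_k\in\mathcal A$ vanishing at $a$, with independent differentials there and with $k$ maximal. Near $a$, their common zero set is a graph $Y$ over $D-k$ of the coordinates. By Cramer's rule, its tangent spaces are spanned by vector fields with coefficients in $\mathcal A$.

By maximality of $k$, these vector fields preserve the ideal $\{G\in\mathcal A:G(a)=0\}$. So for each $G$ in this ideal, $G|_Y$ is flat at $a$. By quasianalyticity, $G$ vanishes on $Y$ near $a$.

Take $r$ large enough that the $P_j$ involve only $r$-jets. The ideal of rational polynomial relations of $j^rf(a)$ is finitely generated. So all these relations hold for $j^rf(a')$ whenever $a'\in Y$ is close to $a$.

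Choose such an $a'$ whose $D-k$ base coordinates are rational. It is a nonsingular solution of a square system. Introduce a separate copy of the variables for each of the $M$ entries, tied together by linear equations, and add a dummy variable if $D=0$. Miller's condition then gives
$$\operatorname{trdeg}\mathbb Q(j^rf(a))\ \ge\ \operatorname{trdeg}\mathbb Q(j^rf(a'))=M .$$
Deleting an entry lowers the transcendence degree by at most one. So the corresponding inequality also holds for smaller $r$. ∎

## References

[AL] M. Ancona, T. Letendre, *Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields*, arXiv:2307.10659.

[BG] A. Berarducci, F. Gallinaro, *On the elementary theory of the real exponential field*, arXiv:2603.08365.

[BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[C] G. E. Collins, *Quantifier elimination for real closed fields by cylindrical algebraic decomposition*, Lecture Notes in Comput. Sci. 33 (1975), 134–183.

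[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[G] A. Grigoriev, *On o-minimality of extensions of ℝ by restricted generic smooth functions*, arXiv:math/0506109.

[JS] G. Jones, T. Servi, *On the decidability of the real field with a generic power function*, J. Symbolic Logic 76 (2011), 1418–1428.

[Ke] P. Kergin, *A natural interpolation of $C^K$ functions*, J. Approx. Theory 29 (1980), 278–293.

[Ko] P. Koiran, *The theory of Liouville functions*, J. Symbolic Logic 68 (2003), 353–365; arXiv:math/0203108.

[LG] O. Le Gal, *A generic condition implying o-minimality for restricted $C^\infty$-functions*, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), 479–492.

[MW] A. Macintyre, A. J. Wilkie, *On the decidability of the real exponential field*, in *Kreiseliana*, A K Peters, 1996, 441–467.

[Mic] C. A. Micchelli, *A constructive approach to Kergin interpolation in $\mathbb R^k$: multivariate B-splines and Lagrange interpolation*, Rocky Mountain J. Math. 10 (1980), 485–497.

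[M1] D. J. Miller, *Constructing o-minimal structures with decidable theories using generic families of functions from quasianalytic classes*, arXiv:1008.2575.

[M2] D. J. Miller, *Characterizing decidability in a quasianalytic setting*, arXiv:1008.2789.

[R] J. Renegar, *On the computational complexity and geometry of the first-order theory of the reals, I–III*, J. Symbolic Comput. 13 (1992), 255–352.

[W] A. J. Wilkie, *Liouville functions*, in *Logic Colloquium 2000*, Lecture Notes in Logic 19, 2005, 383–391.

[Z] B. Zilber, *A theory of a generic function with derivations*, in *Logic and Algebra*, Contemp. Math. 302, 2002, 85–99.
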